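\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The Erd\H{o}s-P\'osa function for long cycles]{The leading constant in the Erd\H{o}s-P\'osa function for long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $\eps>0$ there is a constant $c$ such that, for all $k\ge2$ and $\ell\ge3$, every graph has $k$ vertex-disjoint cycles of length at least $\ell$ or a set of at most $(k-1)\max\{(1+\eps)\ell,\,c\log k\}$ vertices meeting all such cycles. This improves the bound $6k\ell+O(k\log k)$ of Mousset, Noever, \v{S}kori\'c and Weissenberger, and gives the optimal bound within a factor $1+o(1)$ whenever $\ell/\log k\to\infty$. The case $k=2$ is an asymptotic form of a conjecture of Birmel\'e, Bondy and Reed.
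\end{abstract}

\maketitle

\section{Introduction}

A family $\mathcal H$ of graphs has the \emph{Erd\H{o}s-P\'osa property} if, for some function $f$, every graph $G$ and every integer $k$ satisfy one of the following:
\begin{itemize}
\item $G$ has a \emph{packing} of $k$ vertex-disjoint subgraphs that belong to $\mathcal H$;
\item $G$ has a \emph{transversal} of size at most $f(k)$, that is, a set of vertices meeting all its subgraphs that belong to $\mathcal H$.
\end{itemize}
Erd\H{o}s and P\'osa \cite{EP} showed that cycles have this property and that the least possible $f(k)$ is $\Theta(k\log k)$. We study the cycles of length at least $\ell$, and write $f(k,\ell)$ for the least possible value of $f(k)$ for this family. Our main result determines the coefficient of $k\ell$ in this function.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $c$ such that, for all integers $k\ge2$ and $\ell\ge3$, every graph $G$ satisfies one of the following:
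\begin{itemize}
\item $G$ has $k$ vertex-disjoint cycles of length at least $\ell$;
\item some set of at most $(k-1)\max\{(1+\eps)\ell,\ c\log k\}$ vertices meets all cycles of length at least $\ell$ in $G$.
\end{itemize}
\end{theorem}

Birmel\'e, Bondy and Reed \cite{BBR} proved that $f(k,\ell)=O(\ell k^2)$, and Fiorini and Herinckx \cite{FH} lowered this to $O(\ell k\log k)$. Mousset, Noever, \v{S}kori\'c and Weissenberger \cite{MNSW} then found the order of magnitude by proving $f(k,\ell)\le 6k\ell+O(k\log k)$. In the other direction, the complete graph on $k\ell-1$ vertices gives $f(k,\ell)\ge(k-1)\ell$, and subdividing the examples of Erd\H{o}s and P\'osa gives $f(k,\ell)=\Omega(k\log k)$ for every $\ell$. Theorem~\ref{thm:main} therefore shows that
\[
f(k,\ell)=(1+o(1))(k-1)\ell\qquad\text{as }\ell/\log k\to\infty,
\]
while no such estimate holds for $\ell=o(\log k)$.

This is new already for $k=2$. Birmel\'e, Bondy and Reed conjectured that $f(2,\ell)=\ell$ and proved $f(2,\ell)\le2\ell+3$. The upper bound was reduced to $5\ell/3+29/2$ by Meierling, Rautenbach and Sasse \cite{MRS}, and to $3\ell/2+7/2$ by Ma and Zu \cite{MZ}. We obtain $f(2,\ell)=\ell+o(\ell)$. We do not prove the exact conjecture, and we do not know whether Theorem~\ref{thm:main} holds with $\eps=0$. Our proof gives no useful estimate of $c$ in terms of $\eps$.

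We deduce Theorem~\ref{thm:main} from the next result, which says that a small gap in the cycle lengths removes the dependence on $\ell$ altogether. The case $\eps=5$ is implicit in \cite{MNSW}, as observed by Joret and Micek \cite{JM}.

\begin{theorem}\label{thm:gap}
For every $\eps>0$ there is a constant $c_0$ such that the following holds for all integers $k\ge2$ and $\ell\ge3$. Suppose that a graph $G$ has neither $k$ vertex-disjoint cycles of length at least $\ell$ nor a cycle with length in $[\ell,(1+\eps)\ell]$. Then some set of at most $c_0k\log k$ vertices meets all cycles of length at least $\ell$ in $G$.
\end{theorem}

There is also a consequence for excluded minors. Let $F$ be a disjoint union of $k$ cycles, with $h$ vertices in total. Gollin, Hendrey, Oum and Reed \cite{GHOR} showed that graphs with no $F$ minor have treewidth at most $3h/2+O(k^2\log k)$, and at most $h+O(\sqrt h)$ if $k=2$. Joret and Micek \cite{JM} proved the bound $6h+O(k\log k)$. Combining their induction with Theorem~\ref{thm:gap} gives the following. The graph $K_{h-1}$ shows that the coefficient of $h$ cannot be less than $1$.

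\begin{corollary}\label{cor:tw}
Let $\eps>0$ and let $c_0$ be as in Theorem~\ref{thm:gap}. If $F$ is a disjoint union of $k$ cycles and has $h$ vertices, then every graph with no $F$ minor has treewidth at most $(1+\eps)h+c_0k\log k$.
\end{corollary}

Section~\ref{sec:prelim} collects the lemmas that we need. Section~\ref{sec:proof} proves Theorem~\ref{thm:gap} and derives the other two statements from it.

\section{Preliminaries}\label{sec:prelim}

Fix integers $k\ge2$ and $\ell\ge3$. Logarithms are binary, and we put
\[
s:=\lceil 24k\log k\rceil\ge 24k .
\]
A cycle is \emph{long} if its length is at least $\ell$, \emph{short} otherwise, and \emph{medium} if its length is in $[\ell,6\ell]$. A \emph{transversal} is a set of vertices meeting all long cycles. Disjoint means vertex-disjoint, and \emph{subcubic} means of maximum degree at most $3$. An \emph{$H$-path} is a nontrivial path that has its ends, but no other vertex and no edge, in $H$. We write $d_H$ for distance in $H$, and $\mu(H)$ for the dimension of the cycle space of $H$ over $\mathbb F_2$.

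We begin with five known results.

\begin{lemma}[Erd\H{o}s and P\'osa \cite{EP}, Diestel \cite{Diestel}]\label{lem:cubic}
Every cubic multigraph with at least $s$ vertices has $k$ disjoint cycles. Consequently, so does every subcubic graph $F$ with $\mu(F)\ge s$.
\end{lemma}

For the second statement, suppose that $F$ does not have $k$ disjoint cycles, repeatedly delete vertices of degree at most $1$, and suppress the vertices of degree $2$. The first statement gives $\mu(F)<s/2+k\le s$.

\begin{lemma}[Mousset et al.\ \cite{MNSW}; see {\cite[Theorem~3]{JM}}]\label{lem:medium}
A graph with neither $k$ disjoint long cycles nor a medium cycle has a transversal of size at most $3s$.
\end{lemma}

The next lemma combines the main theorem of \cite{CHJR} with the fact that graphs excluding a planar minor have bounded treewidth \cite{RS}.

\begin{lemma}[Cames van Batenburg, Huynh, Joret and Raymond \cite{CHJR}]\label{lem:planar}
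For every planar graph $\Pi$ there is a constant $t$, independent of $k$, with the following property. If a graph does not have $k$ disjoint subgraphs that each contain a $\Pi$ minor, then deleting some set of at most $ts$ vertices leaves a graph of treewidth less than $t$.
\end{lemma}

\begin{lemma}[Edmonds \cite{Edmonds}]\label{lem:factor}
A $2$-connected cubic multigraph with nonnegative edge weights has a $2$-factor carrying at least two thirds of the total weight.
\end{lemma}

A set $A$ of vertices is \emph{linked to} a set $S$ if there are $|A|$ disjoint, possibly trivial, $A$--$S$ paths. The sets linked to $S$ are the independent sets of a matroid \cite{Perfect}. Applying Menger's theorem to $S$ and the closure of $A$ in this matroid gives the following.

\begin{lemma}\label{lem:link}
If $A$ is linked to $S$ in $G$, then there is a set $Y(A)$ of $|A|$ vertices with the following property. For every vertex $v$ in a component of $G-Y(A)$ that meets $S$, we have $v\notin A$, and $A\cup\{v\}$ is linked to $S$.
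\end{lemma}

We now turn to lemmas that produce long paths and cycles. The first is a variant, with a weaker constant, of a theorem of Bondy and Locke \cite{BL}.

\begin{lemma}\label{lem:three}
Let $A$ and $B$ be disjoint connected subgraphs of $G$. If $G$ contains three disjoint $A$--$B$ paths, and also an $A$--$B$ path of length at least $8\ell$, then $G$ has a long cycle.
\end{lemma}

\begin{proof}
Contract $A$ and $B$ to vertices $x$ and $y$, keeping parallel edges. It suffices to find a long cycle in the resulting multigraph. Let $P$ be an $x$--$y$ path of length at least $8\ell$. Choose three internally disjoint $x$--$y$ paths $Q_1,Q_2,Q_3$ with as few edges outside $P$ as possible, and let $\Theta$ be their union. Call the $\Theta$-paths contained in $P$ \emph{rungs}.

No rung has both ends on the same $Q_i$. Otherwise it could replace the subpath of $Q_i$ between its ends, and that subpath has an edge outside $P$ because $P$ contains no cycle. Similarly, two disjoint rungs between $Q_i$ and $Q_j$ meet these paths in the same order, since otherwise we could use them to exchange the tails of $Q_i$ and $Q_j$.

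Number the rungs along $P$, and sort them into six classes according to the pair $\{i,j\}$ and the parity of their number. The rungs in a class are disjoint, so one cycle contains them all: it zigzags from $x$ to $y$ between $Q_i$ and $Q_j$ and returns along the third path. Moreover, some cycle contains at least two thirds of the edges of $\Theta$. The length $g$ of a longest cycle thus satisfies $8\ell\le6g+3g/2$.
\end{proof}

\begin{lemma}\label{lem:zigzag}
For every $q$ there is an integer $n(q)$ with the following property. If two disjoint connected graphs $T$ and $T'$ of maximum degree at most $5$ are joined by $n(q)$ disjoint $T$--$T'$ paths, then some path in the union of all these graphs contains $q$ of the given paths.
\end{lemma}

\begin{proof}
A \emph{comb} consists of a path, its \emph{spine}, and disjoint, possibly trivial, paths meeting the spine exactly in their first vertices, its \emph{teeth}. A connected graph of maximum degree at most $5$ with sufficiently many marked vertices contains a comb with any prescribed number of teeth ending in marked vertices. Indeed, take a minimal tree containing the marked vertices, and in it a path through many vertices that are marked or have degree at least $3$.

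Apply this in $T$, then in $T'$, and then use the Erd\H{o}s--Szekeres theorem. We obtain $q$ of the given paths which, extended by teeth, meet two spines in the same order, up to reversing one spine. The required path zigzags through them.
\end{proof}

\begin{lemma}\label{lem:ears}
For every $q\ge2$ there is a constant $K$ with the following property. Let $B$ be a union of $b$ disjoint paths, and let $\mathcal R$ be a family of disjoint $B$-paths. If $B\cup\bigcup\mathcal R$ does not have $a$ disjoint paths that each contain $q$ members of $\mathcal R$, then $|\mathcal R|\le K(a+b)$.
\end{lemma}

\begin{proof}
Let $n:=n(q)$ and $\sigma:=8qn$. Cut $B$ into $m\le b+2|\mathcal R|/\sigma$ disjoint paths, called \emph{segments}, each containing at most $\sigma$ ends of members of $\mathcal R$. Greedily select paths that contain $q$ members of $\mathcal R$ and meet at most $q+1$ segments, never using a segment twice. Fewer than $a$ paths are selected, so at most $a(q+1)\sigma$ members of $\mathcal R$ have an end in a used segment. View the other members as the edges of a multigraph $\Gamma$ on the unused segments.

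The multigraph $\Gamma$ has no path with $q$ edges. By the Erd\H{o}s--Gallai theorem, its underlying simple graph has at most $qm/2$ edges. By Lemma~\ref{lem:zigzag}, no two segments are joined by $n$ edges. Finally, no segment carries $qn$ loops. Indeed, such loops span $qn$ intervals of the segment, with distinct ends. Either $q$ of the intervals are disjoint, and the corresponding members of $\mathcal R$ can be used as detours, or $n$ of them share an edge, and Lemma~\ref{lem:zigzag} applies to the two sides of that edge.

Hence $\Gamma$ has at most $2qnm$ edges, and $|\mathcal R|\le a(q+1)\sigma+2qnb+|\mathcal R|/2$.
\end{proof}

\begin{lemma}\label{lem:size}
For every $q$ there is a constant $K$ with the following property. If a $2$-connected subcubic graph $F$ of girth at least $\lambda$ does not have $a$ disjoint paths on $q\lambda$ vertices each, then $|V(F)|\le Ka\lambda$.
\end{lemma}

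\begin{proof}
In this proof, implicit constants depend only on $q$. There is a set $\mathcal Z$ of disjoint cycles of $F$ that together contain all vertices of degree $3$ and at least two thirds of the edges. This is trivial if $F$ is a cycle, and otherwise follows from Lemma~\ref{lem:factor} by suppressing the vertices of degree $2$. Cutting these cycles into paths on $q\lambda$ vertices shows that $\frac23|V(F)|\le(a+|\mathcal Z|)q\lambda$. It remains to prove that $|\mathcal Z|=O(a)$.

Let $\Gamma$ be the multigraph on $\mathcal Z$ whose edges are the $(\bigcup\mathcal Z)$-paths of $F$. It is connected and has no bridge. Since $F$ is subcubic, the paths representing its edges are disjoint. A path of $\Gamma$ therefore enters and leaves each of its inner vertices $Z\in\mathcal Z$ at distinct vertices of $F$, and can be routed along at least $\lambda/2$ edges of $Z$. So $\Gamma$ does not have $a$ disjoint paths on $2q+2$ vertices, and all such paths are met by a nonempty set $\mathcal D_0\subseteq\mathcal Z$ of size at most $(2q+2)a$.

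Take a depth-first search forest of $\Gamma-\mathcal D_0$, and obtain $\mathcal D_{i+1}$ from $\mathcal D_i$ by adding the vertices of depth $i$. Then $\mathcal D_{2q+1}=\mathcal Z$, and the vertices of depth $i$ lie in distinct components of $\Gamma-\mathcal D_i$. Each component sends at least two edges to $\mathcal D_i$, and so yields a $(\bigcup\mathcal D_i)$-path of length at least $\lambda/2$ in $F$. These paths are disjoint. Delete an edge from each cycle of $\mathcal D_i$ and apply Lemma~\ref{lem:ears} with $2q$ in place of $q$. We get $|\mathcal D_{i+1}|=O(a+|\mathcal D_i|)$, and the result follows after $2q+1$ steps.
\end{proof}

If there are few disjoint long cycles, then a large family of long paths can be cut off cheaply, in the following sense.

\begin{lemma}\label{lem:isolate}
Suppose that $G$ does not have $k$ disjoint long cycles. Let $P_1,\dots,P_s$ be disjoint paths in $G$ on $2500\ell$ vertices each. Then there is a set $Y$ of at most $8s$ vertices such that more than $400\ell s$ vertices of these paths lie in components of $G-Y$ with no long cycle.
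\end{lemma}

\begin{proof}
Start with $F:=P_1\cup\dots\cup P_s$. Add $F$-paths for as long as this is possible while keeping $F$ subcubic and free of short cycles. Each addition raises $|E(F)|-|V(F)|$ by one, and $\mu(F)<s$ by Lemma~\ref{lem:cubic}. So there are at most $2s$ additions, and the set $W$ of vertices of degree $3$ in $F$ has size at most $4s$. By maximality, the ends of every $F$-path in $G-W$ are at distance less than $\ell$ in $F$.

Cut each $P_i$ into five \emph{parts} on $500\ell$ vertices, and keep $s$ parts that avoid $W$. Cut each of these into five consecutive subpaths: a \emph{buffer} on $\ell$ vertices, a \emph{zone} on $10\ell$ vertices, a \emph{middle} on $478\ell$ vertices, a second zone, and a second buffer. A path in $F$ of length less than $\ell$ that starts in a zone or a middle stays in the same part.

For a zone $I$, let $G_I$ be the subgraph of $G$ induced by $I$ and the components of $G-V(F)$ with a neighbor in $I$. The graphs $G_I$ are disjoint, so fewer than $k$ of them have a long cycle. For every other zone $I$, Lemma~\ref{lem:three} and Menger's theorem give a set $Y_I$ of at most two vertices that separates the first $\ell$ from the last $\ell$ vertices of $I$ in $G_I$. Let $Y$ be the union of $W$ and the sets $Y_I$. Then $|Y|\le8s$, and $Y$ avoids all middles.

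Consider a part for which $Y_I$ is defined for both zones. Along any path in $G-W$, successive vertices of $F$ are at distance less than $\ell$ in $F$. A path in $G-W$ from the middle to a vertex of $F$ outside this part must therefore cross one of the two zones $I$. More precisely, it has a subpath in $G_I$ between the first $\ell$ and the last $\ell$ vertices of $I$, and so it meets $Y_I$. Hence the middles of these parts lie in distinct components of $G-Y$. Fewer than $k$ of the components have a long cycle. At least $s-2k\ge11s/12$ middles remain, and they contain more than $400\ell s$ vertices.
\end{proof}

The last lemma is where the factor $1+\eps$ comes from. Its proof reroutes a cycle along crossing or parallel pairs of chords, as in the work of Gir\~ao, Kittipassorn and Narayanan \cite{GKN}.

\begin{lemma}\label{lem:diameter}
Let $0<\eps\le1$ and $\eta:=10^{-6}\eps^2$. If a graph of maximum degree at most $8$ and diameter at most $\eta\ell$ has a long cycle, then it has a cycle with length in $[\ell,(1+\eps)\ell]$.
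\end{lemma}

\begin{proof}
Let $\rho$ be the diameter, so that $\eps\ell\ge10^6\rho/\eps$. Let $C$ be a shortest long cycle, of length $\ell+D$, and suppose that $D>\eps\ell$. By the choice of $C$,
\begin{equation}\label{eq:shortcut}
\text{a $C$-path with ends $x,y$ and $d_C(x,y)\le D$ has length at least $d_C(x,y)$.}
\end{equation}
A \emph{jump} is a $C$-path of length at most $\rho$ whose ends satisfy $d_C(x,y)>D$. Given $x\in V(C)$, take a shortest path from $x$ to a vertex $y\in V(C)$ with $d_C(x,y)>\rho$. By \eqref{eq:shortcut} it contains a jump, and its first jump starts within distance $\rho$ of $x$ along $C$. In particular jumps exist, so $D<(\ell+D)/2$ and $C$ has length less than $2\ell$.

Partition $V(C)$ into at most $40/\eps$ arcs, called \emph{windows}, each with between $\eps\ell/20$ and $\eps\ell/8$ vertices. Suppose that two jumps start in the same window, more than $4\rho$ apart. Then
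\begin{equation}\label{eq:disjoint}
\text{their interiors are disjoint, and no jump meets both interiors,}
\end{equation}
for otherwise a $C$-path of length at most $3\rho$ would join their first vertices, contrary to \eqref{eq:shortcut}.

A \emph{tie} from a window $A$ to another window $A'$ consists of four disjoint jumps from $A$ to $A'$ whose first vertices are pairwise more than $4\rho$ apart. There is a tie from every window $A$. Indeed, by considering subarcs of $A$ on $7\rho$ vertices, we find more than $720/\eps$ jumps starting in $A$, pairwise more than $4\rho$ apart. None ends in $A$. By \eqref{eq:disjoint} and the degree bound, at most six end at the same vertex. Some window receives more than $18$ of them, and four of these form a tie.

To \emph{switch} along two jumps of a tie from $A$ to $A'$, remove from $C$ the arc of $A$ and the arc of $A'$ between their ends, and add the two jumps. This removes more than $4\rho$ and at most $\eps\ell/4$ edges, and adds at most $2\rho$ edges. By the choice of $C$, the result is not a single cycle. It thus consists of two disjoint cycles, one through each \emph{side} of the tie, where a side is the set of windows strictly between $A$ and $A'$ in one direction around $C$. Both sides are nonempty, because $D>\eps\ell/4$.

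Choose a tie from $A$ to $A'$ and a side of it with as few windows as possible. Let $B$ be a window in this side, and take a tie from $B$ to some window $B'$. By minimality, $B'$ belongs to the other side. Fix two jumps of the first tie. By \eqref{eq:disjoint}, two jumps of the second tie avoid both of them. Switching along the first pair gives two cycles, one containing $B$ and the other containing $B'$. Switching along the second pair merges them. The resulting cycle is shorter than $C$, but by at most $\eps\ell/2<D$, a contradiction.
\end{proof}

\section{The proof}\label{sec:proof}

As in \cite{FH,MNSW}, we grow a subcubic subgraph $H$, and as in \cite{MNSW}, we project the rest of the graph onto $H$ and look for small local cuts. Our $H$ is allowed to have cycles of length a small fraction of $\ell$, so bounding its size takes more work. We then use the gap in the cycle lengths to show that every medium cycle has a subpath that crosses a local cut of bounded size. A dimension count shows that few such cuts are needed.

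\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume that $\eps\le1$. All implicit constants below depend only on $\eps$. By Lemma~\ref{lem:medium}, it suffices to find $O(s)$ vertices that meet all medium cycles. With $\eta$ as in Lemma~\ref{lem:diameter} and $n(\cdot)$ as in Lemma~\ref{lem:zigzag}, put
\begin{gather*}
p:=\lceil120/\eta\rceil,\qquad r:=\frac{\eta\ell}{2p},\qquad \beta:=\frac r{40},\qquad m:=\lceil6\ell/\beta\rceil,\\
q:=\lceil8\ell/\beta\rceil+2,\qquad w:=m^3n(q),\qquad \lambda:=\left\lfloor\frac{\beta}{100(p+w)}\right\rfloor .
\end{gather*}
The integers $p,m,q,w$ depend only on $\eps$. If $\lambda<3$, then $\ell=O(1)$, and the $O(k)$ vertices of a maximal family of disjoint medium cycles will do. So assume that $\lambda\ge3$. Then $\ell=O(\lambda)$.

\medskip
\noindent\emph{The subgraph $H$.}
Let $S$ be a minimum transversal of $G$. We build a subgraph $H$ and two sets $A,W\subseteq V(H)$, all initially empty, keeping $A$ linked to $S$. At each stage, take $Y(A)$ from Lemma~\ref{lem:link}. Let $G^\circ$ be obtained from $G-Y(A)$ by deleting first the components that avoid $S$, and then the vertices of $W$. We apply the following operations for as long as possible.
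\begin{enumerate}[(a)]
\item Take a cycle $C$ of $G^\circ$ with length in $[\ell,15\ell]$ and at most one vertex in $H$. Add to $H$ a subpath of $C$ with vertex set $V(C)\setminus V(H)$, called a \emph{base path}. Add to $W$ its two ends and the vertex of $C$ that was already in $H$, if there is one.
\item Take an $H$-path in $G^\circ$ of length at most $15\ell$ that has length at least $\lambda$, or has its ends at distance at least $\lambda$ in $H$. Add it to $H$, and add its ends to $W$.
\end{enumerate}
Whenever an operation adds vertices to $H$, we put one of them into $A$. By Lemma~\ref{lem:link}, the set $A$ remains linked to $S$. The vertices of $H$ outside $W$ always have degree $2$ in $H$, so $H$ is subcubic. Its girth is at least $\lambda$. From now on $H,A,W,G^\circ$ denote the final objects, and $N$ is the number of operations performed.

\begin{claim}\label{cl:frame}
We have $|V(H)|=O(s\lambda)$, $\mu(H)=O(s)$ and $N=O(s)$.
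\end{claim}

Each cycle used in (a) meets at most one earlier such cycle, because a vertex shared by two of them is put into $W$. The intersection graph of these cycles is thus a forest, and at least half of them are pairwise disjoint. So there are fewer than $2k$ base paths.

We next show that $H$ does not have $s$ disjoint paths on $2500\ell$ vertices. Suppose that it does. Let $Y$ be given by Lemma~\ref{lem:isolate}, and let $D$ be the set of vertices in components of $G-Y$ with no long cycle. Since $(S\setminus D)\cup Y$ is a transversal, $|S\cap D|\le|Y|$. The set $V(H)$ is partitioned into the paths formed by the new vertices of each operation. Each such path $R$ has at most $15\ell$ vertices and contains one vertex of $A$. Fix disjoint paths linking $A$ to $S$, and let $L_R$ be the one that starts at this vertex. If $R$ meets $D$, then $R$ meets $Y$, or $L_R$ meets $Y$, or $L_R$ ends in $S\cap D$. Hence
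\[
|V(H)\cap D|\le3|Y|\cdot15\ell\le360\ell s,
\]
contrary to Lemma~\ref{lem:isolate}.

We may assume that $H$ is nonempty. Join the base paths end to end into one cycle, using new paths of length $\lambda$. This turns $H$ into a $2$-connected subcubic graph $H^+$ of girth at least $\lambda$. A path of $H^+$ on $2500\ell$ vertices either lies in $H$ or uses one of the fewer than $4k$ end edges of the new paths. So $H^+$ does not have $2s$ disjoint such paths, and Lemma~\ref{lem:size} gives $|V(H)|=O(s\lambda)$.

Let $j:=\lceil\ell/\lambda\rceil=O(1)$. Let $\Pi$ consist of disjoint triangles $a_ib_ic_i$ and the edges $b_ia_{i+1}$, for $i\in\mathbb Z_{2j}$. This graph is planar and subcubic. A subgraph of $H$ with a $\Pi$ minor therefore contains a subdivision of $\Pi$. Going around this subdivision along the longer arc of each triangle gives a cycle of length at least $j\lambda\ge\ell$. By Lemma~\ref{lem:planar}, we can delete $O(s)$ vertices from $H$ to leave treewidth less than some $t=O(1)$. There are at most $|V(H)|/\lambda=O(s)$ disjoint cycles in $H$. In a graph of treewidth less than $t$ with at most $a$ disjoint cycles, some $ta$ vertices meet all cycles \cite{RS}. Thus $O(s)$ vertices meet all cycles of $H$. Deleting a vertex from a subcubic graph lowers $\mu$ by at most $2$, so $\mu(H)=O(s)$.

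Finally, (a) lowers $|E(H)|-|V(H)|$ by one and (b) raises it by one, so $N\le\mu(H)+4k$. This proves Claim~\ref{cl:frame}.

\medskip
Put $X_0:=W\cup Y(A)$, so that $|X_0|\le4N=O(s)$. Let $G'$ be the union of $H$ and all medium cycles of $G-X_0$. It remains to meet the medium cycles of $G'$ with $O(s)$ vertices.

\medskip
\noindent\emph{Projecting onto $H$.}
Every medium cycle of $G-X_0$ meets $S$, and so lies in $G^\circ$. Hence all edges of $G'$ outside $H$ belong to $G^\circ$. As neither operation applies, we have (i) and (ii) below.
\begin{enumerate}[(i)]
\item Every cycle of $G'$ with length in $[\ell,15\ell]$ has at least two vertices in $H$.
\item Every $H$-path in $G'$ of length at most $15\ell$ has length less than $\lambda$, and its ends are at distance less than $\lambda$ in $H$.
\item If $J$ is a component of $G'-V(H)$ and $x\in V(H)$ has a neighbor in $J$, then every vertex of $J$ is at distance less than $2\lambda$ from $x$ in $G'[V(J)\cup\{x\}]$.
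\end{enumerate}
If (iii) fails, then this graph has a shortest path $Q$ of length exactly $2\lambda$ from $x$ to some vertex $v$. Since $v$ lies on a medium cycle, (i) and (ii) give a path $R$ of length less than $\lambda$ from $v$ through $J$ to a vertex $x'\ne x$ of $H$. Let $u$ be the first vertex of $Q$ on $R$. The $H$-path $xQuRx'$ has length less than $3\lambda$, hence less than $\lambda$ by (ii). So $xQuRv$ has length less than $2\lambda$, a contradiction.

By (ii) and (iii), any two neighbors of $J$ in $H$ are at distance less than $\lambda$ in $H$. In particular, this holds for the ends of every $H$-path in $G'$. Define $\pi:V(G')\to V(H)$ by fixing the vertices of $H$ and sending each component $J$ to one of its neighbors. Then $d_H(\pi(u),\pi(v))<\lambda$ for every edge $uv$ of $G'$.

Call a cycle of $G'$ \emph{local} if $d_H(\pi(u),\pi(v))<2\lambda$ for all its vertices $u,v$. A cycle with at most one vertex in $H$ is local. So is the cycle formed by an $H$-path and a shortest path in $H$ between its ends. Consequently,
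\begin{equation}\label{eq:generate}
\text{the local cycles and the cycles of $H$ generate the cycle space of $G'$.}
\end{equation}

For $Z\subseteq V(G')$, let $d_Z$ be the distance in the graph obtained from $G'$ by deleting all edges outside $H$ that have an end in $Z$. For $x,y\in V(H)$, put
\[
d^*(x,y):=\max\{d_Z(x,y): |Z|\le p\}.
\]
Then $d^*\le d_H$, and $d^*$ satisfies the triangle inequality. The next claim is the only place where the gap in the cycle lengths is used.

\begin{claim}\label{cl:far}
Let $o\in V(H)$, and let $C$ be a cycle of $G'$ with length in $[\ell,15\ell]$. Then $d^*(o,x)>r$ for some $x\in V(C)\cap V(H)$.
\end{claim}

Suppose not. Partition $V(C)$ into at most $p$ arcs, each with between $\eta\ell/8$ and $\eta\ell/4$ vertices. By (i) and (ii), we can choose a vertex $x_i$ of $H$ in each arc. We grow a tree $T$ and a set $Z$, starting with the single vertex $o$ and with $Z=\emptyset$. For each $i$ in turn, take a path from $x_i$ to $o$ witnessing $d_Z(x_i,o)\le r$, and follow it to its first vertex $z$ in $T$. Add this initial subpath to $T$, and add $z$ to $Z$.

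Each vertex is incident with at most three edges of $T$ outside $H$: two when it enters $T$, and one when it first serves as $z$. So $C\cup T$ has maximum degree at most $8$. Its diameter is at most $pr+\eta\ell/2=\eta\ell$. By Lemma~\ref{lem:diameter}, it has a cycle with length in $[\ell,(1+\eps)\ell]$. This contradiction proves Claim~\ref{cl:far}.

\medskip
\noindent\emph{Local cuts.}
A set $\omega\subseteq E(G')$ is \emph{thin} if every local cycle has an even number of edges in $\omega$, and some set of at most $w$ vertices meets all edges of $\omega$. We call such a vertex set a \emph{cover} of $\omega$.

By Claim~\ref{cl:frame}, we can partition $V(H)$ into $M\le N+|V(H)|/\lambda=O(s)$ paths of $H$, called \emph{pieces}, each with at most $\lambda$ vertices. A subgraph of $G'$ is \emph{big} if it meets at least $2w+2$ pieces.

\begin{claim}\label{cl:thin}
For every medium cycle $C$ of $G'$, there are a path $P\subseteq C$ and a thin set $\omega$ with a cover $Y$ such that $P$ has an odd number of edges in $\omega$, and both ends of $P$ lie in big components of $P-Y$.
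\end{claim}

Choose $o\in V(C)\cap V(H)$. Let $P$ run along $C$ from $o$ to the first vertex $y$ of $H$ with $d^*(o,y)>r/2$. This vertex exists by Claim~\ref{cl:far}. Every vertex $x$ of $P\cap H$ satisfies $d^*(o,x)\le r/2+\lambda$. Fix a set $Z$ with $|Z|\le p$ and $d_Z(o,y)>r/2=20\beta$.

For $1\le i\le w$, let $\Omega_i$ be the subgraph of $G'$ induced by the vertices $v$ such that $\pi(v)$ is within distance $2i\lambda$ of $V(P)\cap V(H)$ in $H$. Put $\Omega:=\Omega_w$, and note that $P\subseteq\Omega_1$. Every vertex $x$ of $\Omega\cap H$ satisfies $d^*(o,x)\le r/2+(2w+1)\lambda\le r$.

We first show that
\begin{equation}\label{eq:nolong}
\text{$\Omega$ has no long cycle.}
\end{equation}
By (iii), every vertex of $\Omega$ is within distance $(2w+2)\lambda$ of $P$ in $\Omega$, so $\Omega$ has diameter at most $7\ell$. Suppose that $\Omega$ has a long cycle, and let $C'$ be a shortest one. If its length is at least $2\ell$, then distances along $C'$ equal distances in $\Omega$, because a shortcut would give a shorter long cycle. In all cases $C'$ has length at most $14\ell+1\le15\ell$. This contradicts Claim~\ref{cl:far}, so \eqref{eq:nolong} holds.

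For $v\in V(\Omega)$, define the \emph{level} $\phi(v):=d_Z(o,\pi(v))$. Levels are finite, and $|\phi(u)-\phi(v)|\le d_H(\pi(u),\pi(v))$. Along a path in $\Omega$, the level thus changes by less than $\lambda$ on each edge, between successive vertices of $H$, and between an end and the nearest vertex of $H$. It is constant on a path avoiding $H$. Moreover, a path $Q$ in $\Omega$ with ends $u,v$ satisfies
\begin{equation}\label{eq:level}
|\phi(u)-\phi(v)|\le|E(Q)|+(2p+2)\lambda\le|E(Q)|+\beta/50 .
\end{equation}
Indeed, on an edge of $H$ or an $H$-path avoiding $Z$, the level changes by at most the length, and at most $2p$ of the $H$-paths in $Q$ meet $Z$.

Let $U$ and $U'$ be the sets of vertices of level at most $2\beta$ and at least $18\beta$, respectively. We next show that
\begin{equation}\label{eq:narrow}
\text{$\Omega$ does not have $w$ disjoint $U$--$U'$ paths.}
\end{equation}
Partition $V(P)$ into at most $m$ subpaths of length at most $\beta$. Enlarge each of them by adding all paths in $H$ of length at most $2w\lambda$ that start on it, and call the resulting graphs \emph{clusters}. Each cluster is a connected subgraph of $\Omega$ of maximum degree at most $5$. By \eqref{eq:level}, the level varies by less than $2\beta$ on it. The clusters together contain all vertices of $\Omega\cap H$.

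Suppose that \eqref{eq:narrow} fails. Each of the $w=m^3n(q)$ paths contains vertices of $H$ with levels within $\lambda$ of $4\beta$ and of $16\beta$. For at least $mn(q)$ of the paths, these vertices lie in the same two clusters $T$ and $T''$. We have $\phi<7\beta$ on $T$ and $\phi>13\beta$ on $T''$. Shorten these paths to $T$--$T''$ paths. Each still has length at least $\beta$ by \eqref{eq:level}, and contains a vertex of $H$ with level within $\lambda$ of $10\beta$. For at least $n(q)$ of them, this vertex lies in the same cluster $T'$. On $T'$ we have $7\beta<\phi<13\beta$, so $T$, $T'$ and $T''$ are disjoint.

By Lemma~\ref{lem:zigzag}, some path of $\Omega$ contains $q$ of these $n(q)$ paths. Let $Q$ be the first and $Q'$ the last of them. Then there is a $Q$--$Q'$ path of length at least $(q-2)\beta\ge8\ell$. Also, each of $T$, $T'$ and $T''$ contains a $Q$--$Q'$ path. Lemma~\ref{lem:three} now contradicts \eqref{eq:nolong}, and \eqref{eq:narrow} follows.

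Let $\kappa_i$ be the maximum number of disjoint $U$--$U'$ paths in $\Omega_i$. Since $1\le\kappa_1\le\dots\le\kappa_w<w$, we have $\kappa_i=\kappa_{i+1}$ for some $i<w$. By Menger's theorem, a set $Y$ of $\kappa_i$ vertices separates $U$ from $U'$ in $\Omega_{i+1}$. It consists of one vertex from each of $\kappa_i$ disjoint $U$--$U'$ paths in $\Omega_i$. Therefore
\[
Y\subseteq V(\Omega_i)\qquad\text{and}\qquad 2\beta-\lambda<\phi<18\beta+\lambda\ \text{ on }Y .
\]
Let $L$ be the union of the components of $\Omega_{i+1}-Y$ that meet $U$. Let $\omega$ be the set of edges between $L$ and $Y$. This is an edge cut of $\Omega_{i+1}$, and every local cycle that meets $Y$ lies in $\Omega_{i+1}$. So $\omega$ is thin, with cover $Y$. Since $P$ starts in $L$ and ends outside $L$, it has an odd number of edges in $\omega$.

The ends of $P$ have levels $0$ and more than $20\beta$. Hence the level varies by at least $\beta$ on each of the two components of $P-Y$ containing them. On the other hand, it varies by less than $\lambda$ on each piece, and so by less than $(2a+1)\lambda$ on a subpath of $P$ that meets $a\ge1$ pieces. As $\beta\ge100w\lambda$, both components are big. This proves Claim~\ref{cl:thin}.

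\medskip
\noindent\emph{The transversal.}
Each thin set $\omega$ defines a linear form $C\mapsto|E(C)\cap\omega|\bmod2$ on the cycle space of $G'$, and this form vanishes on the local cycles. By \eqref{eq:generate}, these forms span a space of dimension at most $\mu(H)$. Choose thin sets whose forms are a basis of that space, take one cover for each, and let $X_1$ be the union of these covers. Then $|X_1|\le w\mu(H)=O(s)$, and
\begin{equation}\label{eq:even}
\text{every cycle of $G'-X_1$ has an even number of edges in every thin set.}
\end{equation}

For $X\subseteq V(G')$, let $b(X)$ be the number of big components of $G'-X$. Deleting $X$ cuts the pieces into at most $M+|X|$ paths, so $b(X)\le(M+|X|)/(2w+2)$. Choose $X\supseteq X_1$ to maximize $(w+1)b(X)-|X|$. Comparing $X$ with $X_1$ gives
\[
|X|-|X_1|\le(w+1)b(X)\le(M+|X|)/2 ,
\]
and hence $|X|\le2|X_1|+M=O(s)$.

Suppose that some component $J$ of $G'-X$ contains a medium cycle, and take $P$, $\omega$ and $Y$ from Claim~\ref{cl:thin}. The ends of $P$ lie in different components of $J-Y$. Otherwise a path between them in $J-Y$ would form with $P$ a closed walk using an odd number of edges of $\omega$, contrary to \eqref{eq:even}. Both components are big. Adding $Y\cap V(J)$ to $X$ thus increases $b(X)$ by at least one and $|X|$ by at most $w$, contrary to the choice of $X$.

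Therefore $X_0\cup X$ is a set of $O(s)$ vertices that meets all medium cycles of $G$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c:=2c_0$, with $c_0$ as in Theorem~\ref{thm:gap}. Suppose that $G$ does not have $k$ disjoint long cycles. Take a maximal family of disjoint cycles with lengths in $[\ell,(1+\eps)\ell]$. Let $a\le k-1$ be its size, and delete its at most $a(1+\eps)\ell$ vertices. The remaining graph does not have $k-a$ disjoint long cycles. If $a=k-1$, we are done. Otherwise Theorem~\ref{thm:gap} gives a transversal of the remaining graph of size at most
\[
c_0(k-a)\log(k-a)\le(k-1-a)\,c\log k .
\]
Together with the deleted vertices, this is the required set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
We follow the induction on $k$ in \cite{JM}. Let $G$ have no $F$ minor, and let $\ell$ be the length of a longest cycle of $F$. By a theorem of Birmel\'e \cite{Birmele}, a graph with no long cycle has treewidth at most $\ell-2$. This settles the case $k=1$, so let $k\ge2$.

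If $G$ has a cycle $C$ with length in $[\ell,(1+\eps)\ell]$, apply induction to $G-V(C)$ and to $F$ with a longest cycle removed, and then add $V(C)$ to every bag. Otherwise, since $G$ does not have $k$ disjoint long cycles, Theorem~\ref{thm:gap} gives a transversal of size at most $c_0k\log k$. So $G$ has treewidth at most $c_0k\log k+\ell-2$.
\end{proof}

\end{document}
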